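# A short proof of the information contraction bound for interactive estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information contraction bound of Acharya, Canonne, Sun and Tyagi gives minimax lower bounds for interactive estimation under communication, privacy and other local constraints. Its proof passes through Hellinger distance and invokes a theorem of Jayram. We give a self-contained proof whose main step is to expand the square of a one-step recursion for the likelihood ratio. It needs no additional assumption and lowers the constant from 7 to 1. A separate short argument treats fully interactive protocols, with constant 2.

## 1. Introduction

Suppose that $n$ players each hold a sample from an unknown distribution and report on it through a constrained channel, for instance one that outputs few bits or is locally private. In an *interactive* protocol, the choice of channel may depend on earlier messages. This dependence is the main obstacle to proving lower bounds.

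Acharya, Canonne, Sun and Tyagi [1] overcome it with one inequality, the *information contraction bound*. For distributions $\mathbf p_z$ indexed by $z\in\{-1,+1\}^k$, it controls what the messages reveal about an average coordinate of $z$ by a sum of $n$ single-channel quantities. Their lower bounds for Bernoulli, Gaussian and discrete families all derive from it. The purpose of this note is to prove that inequality directly.

### 1.1. Our results

Theorem 1 below is the main theorem of [1], with constant 1 in place of 7. As in [1], the channel families are arbitrary, the prior may be biased, and likelihood ratios need not be bounded.

The difficulty is the following. We must compare the law $P$ of the messages under $\mathbf p_z$ with the laws $Q$ obtained by flipping each of the $k$ coordinates of $z$. Write $P_t,Q_t$ for the conditional laws of the $t$th message. The theorem concerns the divergences $\chi^2(Q_t\|P_t)$. To add these up over coordinates, channel by channel, we need the earlier messages to be drawn from the common law $P$. The chain rule for $\mathrm{KL}(Q\|P)$ draws them from $Q$ instead. The chain rule for $\mathrm{KL}(P\|Q)$ does draw them from $P$, but its terms are not controlled by $\chi^2(Q_t\|P_t)$.

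We track a different quantity: the amount $D_t=(1-L_t)_+$ by which the likelihood ratio $L_t$ of the first $t$ messages falls short of 1. The mean of $D_n$ under $P$ is exactly the total variation distance. Each message raises the second moment of $D_t$ by at most the expected value of $\chi^2(Q_t\|P_t)$. This is Lemma 1, and the theorem follows from it by averaging.

Theorem 2 covers fully interactive protocols, in which players may speak repeatedly. Neither proof uses anything beyond conditional expectation, Jensen's inequality and elementary algebra.

### 1.2. Previous and related work

The closest work is [1], from which we take the model, the statement and the reduction to neighboring vertices of the hypercube. It extends the treatment of discrete distributions in [2]. The proof in [1] moves from total variation to Hellinger distance, applies Jayram's inequality [11, Theorem 7], evaluates the resulting hybrid distributions, and then moves from Hellinger distance to $\chi^2$. Jayram's inequality has its own proof, an induction over dyadic scales that combines Euclidean geometry with the cut-and-paste property of [3]. It was applied to distributed estimation in [5], and it remains the usual source for a Hellinger chain rule; see [6, Lemma B.1] and [13]. A version with a logarithmic loss is [9, Lemma A.13].

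Lemma 1 is not new up to a constant factor. It follows from Jayram's inequality, and also from the older bound of Kabanov, Liptser and Shiryaev [12] on variation distance in terms of the expected Hellinger process (see also [10, Chapter V, §4]). Our contribution is the direct proof, together with the optimal constant that it gives for the lemma. The proof needs no hybrids, dyadic decomposition, stopping times or stochastic calculus. We do not reprove the Hellinger inequalities themselves, since the theorem does not require them.

The $\chi^2$ method of Dai, Hoang and Tessaro [8] resembles Lemma 1, but it draws the history from $Q$. Fisher information methods [4, 7] give short proofs of several applications in [1] for smooth families, rather than of the contraction bound itself.

Two further ideas have familiar sources. Projecting onto an interval and expanding a square is the standard step in the analysis of projected gradient descent, as in [14]. The factorization of transcript densities used in the appendix is standard [3], and the orthogonality derived from it is a finite-difference analogue of the additivity of Fisher information in [4].

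### 1.3. Notation

We write $a_+=\max(a,0)$, $[k]=\{1,\dots,k\}$ and $y^t=(y_1,\dots,y_t)$. Distributions are identified with their densities, and $0/0=0$. For $Q\ll P$ with $L=dQ/dP$,

$$
d_{\rm TV}(P,Q)=\mathbb E_P[(1-L)_+],\qquad \chi^2(Q\|P)=\mathbb E_P[(L-1)^2].
$$

### 1.4. Organization

Section 2 fixes the model. Section 3 contains the theorem and its complete proof, and Section 4 records the effect on the derived bounds of [1]. Fully interactive protocols are treated in Appendix A.

## 2. The setup

A *channel* is a Markov kernel from the sample space $\mathcal X$ to the message space $\mathcal Y$, with a jointly measurable density $W(y\mid x)$ relative to a $\sigma$-finite measure $\mu$. On input $X\sim\mathbf p$, its output has density $\mathbf p^W(y)=\mathbb E_{\mathbf p}[W(y\mid X)]$. Player $t$ holds a sample $X_t$ and is restricted to a family $\mathcal W_t$ of channels.

**Definition 1 (Sequentially interactive protocols).** A protocol using $(\mathcal W_1,\dots,\mathcal W_n)$ has a seed $R=(U,U_1,\dots,U_n)$ of public and private coins, independent of the samples. In round $t=1,\dots,n$, it selects $W_t\in\mathcal W_t$ as a measurable function of $(U,U_t,Y^{t-1})$. Player $t$ then sends $Y_t\sim W_t(\cdot\mid X_t)$. The *transcript* is $(Y^n,U)$.

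In [1] the history $y^{t-1}$ is written as an extra argument of the channel. As in the proof there, we regard the channel obtained by fixing this argument as a member of $\mathcal W_t$.

## 3. Main result: The information contraction bound

Let $\mathcal Z=\{-1,+1\}^k$, and let $\{\mathbf p_z\}_{z\in\mathcal Z}$ be distributions on $\mathcal X$. Denote by $z^{\oplus i}$ the vector $z$ with its $i$th sign reversed. The only hypothesis is that of [1, Theorem 1].

**Assumption 1.** For all $z\in\mathcal Z$ and $i\in[k]$, we have $\mathbf p_{z^{\oplus i}}\ll\mathbf p_z$. We write $d\mathbf p_{z^{\oplus i}}/d\mathbf p_z=1+\phi_{z,i}$.

Under this assumption, $\mathbf p^W_{z^{\oplus i}}$ vanishes wherever $\mathbf p_z^W$ does, and their difference at $y$ is $\mathbb E_{\mathbf p_z}[\phi_{z,i}(X)W(y\mid X)]$. The single-channel quantity of [1] is therefore a sum of $\chi^2$ divergences:

$$
\Gamma(z,W):=\sum_{i=1}^k\int_{\mathcal Y}\frac{\mathbb E_{\mathbf p_z}[\phi_{z,i}(X)W(y\mid X)]^2}{\mathbb E_{\mathbf p_z}[W(y\mid X)]}\,d\mu
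=\sum_{i=1}^k\chi^2\big(\mathbf p^W_{z^{\oplus i}}\,\big\|\,\mathbf p^W_z\big).\tag{1}
$$

Let $Z\in\mathcal Z$ have independent coordinates with $\Pr[Z_i=+1]=\tau$. Given $Z$, draw $X_1,\dots,X_n$ i.i.d. from $\mathbf p_Z$, and run the protocol with a seed independent of $(Z,X^n)$. Let $\mathbf p^{Y^n}_{+i}$ and $\mathbf p^{Y^n}_{-i}$ be the laws of $Y^n$ given $Z_i=+1$ and $Z_i=-1$, respectively.

**Theorem 1 (Information contraction bound).** *Under Assumption 1, for every $\tau\in(0,1)$ and every sequentially interactive protocol using $(\mathcal W_1,\dots,\mathcal W_n)$,*

$$
\left(\frac1k\sum_{i=1}^k d_{\rm TV}\big(\mathbf p^{Y^n}_{+i},\mathbf p^{Y^n}_{-i}\big)\right)^2
\le\frac1k\sum_{t=1}^n\mathbb E\big[\Gamma(Z,W_t)\big]
\le\frac1k\sum_{t=1}^n\max_{z\in\mathcal Z}\,\sup_{W\in\mathcal W_t}\Gamma(z,W).\tag{2}
$$

*The same holds with the transcript $(Y^n,U)$ in place of $Y^n$.*

Theorem 1 of [1] is the inequality between the outer terms of (2), for $\tau\le 1/2$ and with $7/k$ on the right. We deduce (2) from the next lemma, which is proved immediately afterwards.

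**Lemma 1.** *Let $P,Q$ be distributions on $\mathcal Y^n$ with conditional densities $P_t(\cdot\mid y^{t-1})$ and $Q_t(\cdot\mid y^{t-1})$, where $Q_t$ vanishes wherever $P_t$ does. Then*

$$
d_{\rm TV}(P,Q)^2\le\sum_{t=1}^n\mathbb E_{P}\Big[\chi^2\big(Q_t(\cdot\mid Y^{t-1})\,\big\|\,P_t(\cdot\mid Y^{t-1})\big)\Big].
$$

**Proof of Theorem 1.** Let $P_{z,r}$ be the law of $Y^n$ given $Z=z$ and $R=r$. Fix $i$, and let $Z^\pm$ be $Z$ with its $i$th coordinate set to $\pm1$. By independence, $\mathbf p^{Y^n}_{\pm i}=\mathbb E[P_{Z^\pm,R}]$. As unordered pairs, $\{Z^+,Z^-\}=\{Z,Z^{\oplus i}\}$. Since total variation is jointly convex and symmetric,

$$
d_{\rm TV}\big(\mathbf p^{Y^n}_{+i},\mathbf p^{Y^n}_{-i}\big)\le\mathbb E\big[d_{\rm TV}(P_{Z,R},P_{Z^{\oplus i},R})\big].
$$

This also holds for $(Y^n,U)$, because $U$ is constant given $R$. Averaging over $i$ and applying Jensen's inequality gives

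$$
\left(\frac1k\sum_{i=1}^k d_{\rm TV}\big(\mathbf p^{Y^n}_{+i},\mathbf p^{Y^n}_{-i}\big)\right)^2
\le\frac1k\,\mathbb E\left[\sum_{i=1}^k d_{\rm TV}(P_{Z,R},P_{Z^{\oplus i},R})^2\right].\tag{3}
$$

Now fix $z$ and $r$. The sample $X_t$ is independent of $Y^{t-1}$, so under $P_{z,r}$ the conditional density of $Y_t$ is $\mathbf p_z^{W_t}$. Here $W_t$ is a function of $(r,Y^{t-1})$ that does not depend on $z$. Apply Lemma 1 with $P=P_{z,r}$ and $Q=P_{z^{\oplus i},r}$, sum over $i$, and use (1):

$$
\sum_{i=1}^k d_{\rm TV}(P_{z,r},P_{z^{\oplus i},r})^2\le\sum_{t=1}^n\mathbb E_{P_{z,r}}\big[\Gamma(z,W_t)\big].
$$

Substituting into (3) gives the first inequality in (2). The second holds because $W_t\in\mathcal W_t$. ∎

**Proof of Lemma 1.** We may assume that the right side is finite. All expectations are under $P$. Put

$$
\xi_t=\frac{Q_t(Y_t\mid Y^{t-1})}{P_t(Y_t\mid Y^{t-1})}-1,\qquad L_t=\prod_{s\le t}(1+\xi_s),\qquad D_t=(1-L_t)_+\in[0,1].
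$$

Then $\mathbb E[\xi_t\mid Y^{t-1}]=0$, and $\mathbb E[\xi_t^2]$ is the $t$th term of the claimed bound. Also $D_0=0$, and $d_{\rm TV}(P,Q)=\mathbb E[D_n]$ because $L_n=dQ/dP$.

Since $L_{t-1}\ge1-D_{t-1}$ and $1+\xi_t\ge0$, we have $L_t\ge(1-D_{t-1})(1+\xi_t)$. Hence

$$
D_t\le\big|D_{t-1}-(1-D_{t-1})\,\xi_t\big|.
$$

Square both sides and take expectations. The cross term vanishes, as $D_{t-1}$ is a bounded function of $Y^{t-1}$. Thus

$$
\mathbb E[D_t^2]\le\mathbb E[D_{t-1}^2]+\mathbb E\big[(1-D_{t-1})^2\xi_t^2\big]\le\mathbb E[D_{t-1}^2]+\mathbb E[\xi_t^2].
$$

Summing over $t$ yields $d_{\rm TV}(P,Q)^2\le\mathbb E[D_n^2]\le\sum_{t}\mathbb E[\xi_t^2]$. ∎

**Remark 1 (The constant in Lemma 1 is optimal).** Under $P$, let the messages be Bernoulli($\varepsilon$) bits until the first 1 appears, and 0 afterwards. Under $Q$, let every message be 0. The total variation distance is $\delta=1-(1-\varepsilon)^n$, and the right side of the lemma is

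$$
\sum_{t=1}^n(1-\varepsilon)^{t-1}\frac{\varepsilon}{1-\varepsilon}=\frac{\delta}{1-\varepsilon}.
$$

Both sides tend to 1 as $n\to\infty$ and then $\varepsilon\to0$. We make no claim of optimality for the constant in the worst-case bound of (2).

## 4. Implications of the general bound

The ready-to-use bounds of [1] come from estimating $\Gamma$ for a single channel, a step that does not involve interaction. Suppose that, for each $z$, the functions $\phi_{z,i}$ are orthogonal in $L^2(\mathbf p_z)$ with squared norms at most $\alpha^2$. The proof of [1, Theorem 2] shows that

$$
\Gamma(z,W)\le\alpha^2\int_{\mathcal Y}\frac{\operatorname{Var}_{\mathbf p_z}[W(y\mid X)]}{\mathbb E_{\mathbf p_z}[W(y\mid X)]}\,d\mu .
$$

If, in addition, $(\phi_{z,i}(X))_{i\in[k]}$ is a $\sigma^2$-subgaussian vector under $\mathbf p_z$, it shows that $\Gamma(z,W)\le2\sigma^2I(X;Y)$, where $X\sim\mathbf p_z$ and $Y\sim W(\cdot\mid X)$.

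Inserting these estimates in (2) recovers [1, Theorem 2] and its corollaries for privacy and communication constraints. The constants 7 and 14 there become 1 and 2.

## Appendix A. Fully interactive model

Appendix A of [1] extends the bound to protocols in which players may speak more than once, again using Jayram's inequality. The factors of the likelihood ratio now belong to players rather than rounds, so the recursion of Lemma 1 does not apply. They remain uncorrelated, however, and this suffices.

**Definition 2 (Fully interactive protocols).** The protocol has a public seed $U$, independent of $(Z,X^n)$. In round $s$, as a function of $(U,Y^{s-1})$, it either stops or names a player $N_s$ and a channel $W_s$. That player sends $Y_s\sim W_s(\cdot\mid X_{N_s})$. The protocol stops almost surely, and $Y^*$ denotes the sequence of all messages.

Constraints only restrict which protocols are allowed, and play no role in the proof.

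Fix $U=u$, and use $\mu^{\otimes m}$ as the reference measure on message sequences of length $m$. Given inputs $x_1,\dots,x_n$, a complete message sequence $y$ has density

$$
\prod_{j=1}^n g_j(y,x_j),\qquad\text{where}\quad g_j(y,x)=\prod_{s:\,N_s=j}W_s(y_s\mid x).\tag{4}
$$

When the other players sample from $\mathbf p_z$, the channel from $X_j$ to $Y^*$ is therefore

$$
\widetilde W_{j,z,u}(y\mid x)=g_j(y,x)\prod_{l\ne j}\mathbb E_{\mathbf p_z}[g_l(y,X)].
$$

**Theorem 2.** *Under Assumption 1, for every $\tau\in(0,1)$ and every fully interactive protocol,*

$$
\left(\frac1k\sum_{i=1}^k d_{\rm TV}\big(\mathbf p^{Y^*}_{+i},\mathbf p^{Y^*}_{-i}\big)\right)^2\le\frac2k\sum_{j=1}^n\mathbb E\big[\Gamma(Z,\widetilde W_{j,Z,U})\big].
$$

*The same holds with $(Y^*,U)$ in place of $Y^*$.*

Replacing each expectation by its worst case gives the bound in [1, Appendix A], with 2 in place of 7. The statement printed there carries an extra factor $\alpha^2$. We read this as a misprint, since $\alpha$ does not occur in its hypotheses.

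**Proof.** Fix $u,z,i$. Let $P$ and $Q$ be the laws of $Y^*$ when all players sample from $\mathbf p_z$ and from $\mathbf p_{z^{\oplus i}}$, respectively. By (1) and the argument for (3), it suffices to show that

$$
d_{\rm TV}(P,Q)^2\le2V,\qquad\text{where}\quad V=\sum_{j=1}^n\chi^2\Big(\mathbf p_{z^{\oplus i}}^{\widetilde W_{j,z,u}}\,\Big\|\,\mathbf p_z^{\widetilde W_{j,z,u}}\Big).
$$

This is trivial if $V>1/2$, so assume $V\le1/2$. Define

$$
\xi_j(y)=\frac{\mathbb E_{\mathbf p_z}[\phi_{z,i}(X)\,g_j(y,X)]}{\mathbb E_{\mathbf p_z}[g_j(y,X)]}\ge-1.
$$

Suppose the players in a set $J$ sample from $\mathbf p_{z^{\oplus i}}$ and the others from $\mathbf p_z$. The protocol still stops almost surely, by Assumption 1. By (4), the law of $Y^*$ has density $\prod_{j\in J}(1+\xi_j)$ relative to $P$, so this product has mean 1 under $P$.

Taking $|J|=1$ gives $\mathbb E_P[\xi_j]=0$ and $\sum_j\mathbb E_P[\xi_j^2]=V$. Taking $|J|=2$ then gives $\mathbb E_P[\xi_j\xi_l]=0$ for $j\ne l$. With $S=\sum_j\xi_j$ and $A=\sum_j\xi_j^2$, we obtain

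$$
\mathbb E_P[S]=0,\qquad\mathbb E_P[S^2]=\mathbb E_P[A]=V.
$$

Taking $J=[n]$ shows that $L=\prod_j(1+\xi_j)$ equals $dQ/dP$. We claim that, pointwise,

$$
(1-L)_+\le A+(-S)_+.\tag{5}
$$

This is clear if $A\ge1$. Otherwise $0<1-\xi_j\le e^{-\xi_j}$ for every $j$, and so

$$
L=\prod_j\frac{1-\xi_j^2}{1-\xi_j}\ge(1-A)\,e^{S}\ge(1-A)\big(1-(-S)_+\big)\ge1-A-(-S)_+,
$$

which proves (5).

Finally, $\mathbb E_P[(-S)_+]=\frac12\mathbb E_P|S|\le\frac12\sqrt V$, because $S$ has mean zero. Taking expectations in (5) and using $V\le1/2$,

$$
d_{\rm TV}(P,Q)\le V+\tfrac12\sqrt V\le\Big(\tfrac1{\sqrt2}+\tfrac12\Big)\sqrt V\le\sqrt{2V}.\qquad∎
$$
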